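# On global solubility of $Ax^\ell+By^m+Cz^n=0$ over $\mathbb F_q[t]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count generalized Fermat equations over $\mathbb F_q[t]$ that have a primitive solution, for $q$ fixed and large. For pairwise coprime exponents, a positive proportion of the equations are everywhere locally soluble, but we show that 0% are soluble. This includes the spherical signature $(2,3,5)$ singled out by Darmon and Granville. For the signatures $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ we determine the order of magnitude of the number of soluble equations. For $(2,3,5)$ with $ABC$ squarefree we give an asymptotic formula.

## 1. Introduction

Let $\ell,m,n\ge2$, and let $k=\mathbb F_q$ have characteristic $p\nmid\ell mn$. We consider the generalized Fermat equations
$$Ax^\ell+By^m+Cz^n=0\tag{1.1}$$
with nonzero $A,B,C\in k[t]$. Call (1.1) *soluble* if it has a primitive solution, meaning one in $k[t]$ with $xyz\ne0$ and $\gcd(x,y,z)=1$. Call it *everywhere locally soluble* if, for each prime $P$ of $k[t]$, it has a $P$-adic integral solution whose coordinates are not all divisible by $P$.

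For $T=q^d$, let $N_{\ell,m,n}(T)$ and $N^{\rm loc}_{\ell,m,n}(T)$ count the points $[A:B:C]\in\mathbb P^2(k(t))$ of height at most $T$ with these two properties, respectively.

Over $\mathbb Z$, Keyes and Kobin [KK] proved that $N^{\rm loc}_{\ell,m,n}(T)\asymp T^3$ exactly when the exponents are pairwise coprime. For $(2,3,5)$ they found a local density of about 78.2%. They asked about the global count, in view of the question of Darmon and Granville [DG, p. 540] on the Hasse principle in this signature. Dahmen [Dah] has shown that counterexamples to the Hasse principle exist, but this leaves open whether they are rare. We show that over $k[t]$ almost every locally soluble equation is a counterexample.

**Theorem 1.2.** *There is an absolute constant $q_0$ with the following property. If $n\in\{3,4,5\}$ and $q\ge q_0$ is prime to $6n$, then as $T\to\infty$,*
$$N^{\rm loc}_{2,3,n}(T)\asymp T^3\delta^{\rm loc}(T),\qquad N_{2,3,n}(T)\asymp T^3\delta(T),$$
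*where $\delta^{\rm loc}$ and $\delta$ are as follows.*

| signature | $\delta^{\rm loc}(T)$ | $\delta(T)$ |
|---|---|---|
| $(2,3,3)$, $q\equiv1 \pmod 3$ | $(\log T)^{-2/3}$ | $(\log T)^{-2/3}$ |
| $(2,3,3)$, $q\equiv2 \pmod 3$ | $(\log T)^{-1/3}$ | $(\log T)^{-1/2}$ |
| $(2,3,4)$ | $(\log T)^{-1/2}$ | $(\log T)^{\sqrt2-2}(\log\log T)^{-1/2}$ |
| $(2,3,5)$ | $1$ | $(\log T)^{-1/2}$ |

Let $\mathcal S_d$ be the set of triples of monic polynomials of degree $d$ with squarefree product. In signature $(2,3,5)$ all of these are everywhere locally soluble.

**Theorem 1.3.** *If $q\ge q_0$ is prime to $30$, the number of $(A,B,C)\in\mathcal S_d$ for which $Ax^2+By^3+Cz^5=0$ is soluble is*
$$\frac9{\sqrt\pi}\prod_P\Big(1+\frac5{2|P|}\Big)\Big(1-\frac1{|P|}\Big)^{5/2}\cdot\frac{q^{3d}}{\sqrt d}\,\big(1+O(d^{-1/4})\big).$$

The other pairwise coprime signatures are hyperbolic. A more standard argument handles them and completes the global counterpart of the density theorem in [KK].

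**Theorem 1.4.** *Let $\ell,m,n\ge2$ be pairwise coprime, and let $q$ be prime to $\ell mn$ and large in terms of $\ell,m,n$. Then $N^{\rm loc}_{\ell,m,n}(T)\asymp T^3$, while $N_{\ell,m,n}(T)=o(T^3)$.*

**Example 1.5.** For $(2,3,5)$ and a triple in $\mathcal S_d$, solubility is equivalent to the existence of a binary icosahedral cover of the line with branching prescribed by $A,B,C$. There are on average nine such covers, one for each conjugacy class of $\mathrm{SL}_2(\mathbb F_5)$. However, an element of order 4 in this group is conjugate to its negative. As a result the covers occur in packets of $2^{\omega(A)}$ quadratic twists, and most equations have none.

**Remark 1.6.** We conjecture that the last three rows of the table also hold over $\mathbb Z$, but we do not prove this. In §5.4 we show that $N_{2,3,5}(T)=o(T^3)$ over $\mathbb Z$ follows from an upper bound of Malle type.

Global solubility in the family $x^2+By^2=Cz^n$ was studied in [DRKKRSW], where a positive proportion of the locally soluble equations are shown to be soluble when $n=3$. The descent we use goes back to [DG], Beukers [Beu] and Edwards [Edw]. Barcau and Turcas [BT] obtain logarithmic savings for quadratic twists of curves from conditions at ramified primes.

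Counting covers through the homology of Hurwitz spaces is the method of Ellenberg, Venkatesh and Westerland [EVW]. Recent related applications concern the Hasse norm principle for $A_4$ [DNTW] and arithmetic functions of conductors [ES]. Our deepest input is the stable homology theorem in the preprint [LL] of Landesman and Levy. We apply it to fibre products of Hurwitz spaces, which lets us hold most of the branch points fixed.

### 1.1. Organization

Section 2 relates solutions to torsors. In §3 we count torsors with part of the branch locus fixed, and in §4 we deduce two moment estimates. The main theorems are proved in §5.

## 2. Preliminaries

### 2.1. Notation

Put $K=k(t)$ and $|f|=q^{\deg f}$, and let $\omega(f)$ be the number of monic primes dividing $f$. Until §5.3 the signature is $(e_1,e_2,e_3)=(2,3,n)$ with $n\in\{3,4,5\}$.

Implied constants may depend on $q$. The positive constants $\Lambda$ and $\eta$ do not, though they may change from line to line. A quantity is *negligible* if it is $O(T^{3-\epsilon})$ for some $\epsilon>0$. Thus $\Lambda^dq^{3d-\eta d}$ is negligible once $q$ is large.

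Let $M$ be the monic squarefull part of $ABC$. Write $A=A_0A_1$, where $A_1$ is the largest monic divisor of $A$ prime to $M$, and likewise for $B$ and $C$. Then $A_1B_1C_1$ is squarefree, and an Euler product shows that
$$\sum_{(A_0,B_0,C_0)}9^{\omega(M)}|M|^{-\theta}<\infty\qquad(\theta>1/2).\tag{2.1}$$

A triple of polynomials of degree at most $d$ is *typical* if $A_1,B_1,C_1$ all have degree at least $d/2$. For given $(A_0,B_0,C_0)$, the number of atypical triples is
$$\ll\min(q^{3d}/|M|,\,q^{5d/2})\le q^{3d-d/8}|M|^{-3/4}.$$
So atypical triples are negligible.

For monic $A,B$ with $AB$ squarefree, put
$$w(A,B)=\begin{cases}\prod_{P\mid A}\gcd(|P|-1,3)&n=3,\\ 2^{\omega(B)}&n=4,\\ 1&n=5.\end{cases}$$
Let $\mathcal C_s(D)$ be the set of monic squarefree polynomials of degree $s$ prime to $D$.

### 2.2. Local solubility

A prime $P\nmid M$ cannot divide two coordinates of a primitive solution. Otherwise $P^2$ would divide all three terms of (1.1), and so $P$ would divide the third coordinate. In particular, such a $P$ does not divide all three terms. This holds for any signature.

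**Lemma 2.2.**

1. *Let $P\nmid M$. Local solubility at $P$ fails exactly when $n=3$, $P\mid A$ and $C/B$ is a noncube modulo $P$, or $n=4$, $P\mid B$ and $-C/A$ is a nonsquare modulo $P$.*
2. *Given $A,B,C_0$, the number of $C_1\in\mathcal C_s(A_1B_1)$ avoiding these obstructions at all $P\mid A_1B_1$ is*
$$\#\mathcal C_s(A_1B_1)/w(A_1,B_1)+O\big(4^{\deg A_1B_1}q^{s/2}\big).$$

*Proof.* If two terms with coprime exponents have unit coefficients, set the third variable to zero and solve the resulting binomial in units, as in [KK, §2.3]. In the remaining cases, (1) follows from Hensel's lemma and the observation above.

For (2), the conditions put $C_1$ in a coset of a subgroup of index $w$ modulo $D=A_1B_1$. For a nonprincipal character $\chi$ modulo $D$, the generating series over squarefree polynomials is $L(u,\chi)/L(u^2,\chi^2)$. By Weil's theorem this is holomorphic and $O(4^{\deg D})$ for $|u|\le q^{-1/2}$. Cauchy's estimate finishes the proof. ∎

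### 2.3. Solutions and torsors

Let $\Gamma$ be a finite étale $k$-group of order prime to $p$, that is, a finite group with a Frobenius action. Put $\mathbb I=\varprojlim_{p\nmid j}\mu_j(\bar k)$, with projections $\chi_j$. We identify tame inertia at $P$ with $\mathbb I$ by $\chi_j(\iota)=\iota(P^{1/j})/P^{1/j}$.

A *type* is a conjugacy class of continuous homomorphisms $\mathbb I\to\Gamma$. Frobenius acts on types, and a choice of generator of $\mathbb I$ identifies them with conjugacy classes of $\Gamma$. A $\Gamma$-torsor over $K$ has a type at each point of $\mathbb A^1(\bar k)$, obtained by restricting a cocycle to inertia.

The *geometric class* of a torsor is its isomorphism class over $\bar k(t)$. A connected geometric class fixed by Frobenius descends to $K$, since $H^2(k,Z(\Gamma))=0$. The descent is unique if $\Gamma$ has trivial centre.

For $n=3,4,5$ respectively, let $f_3$ be Klein's form
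$$v(u^3-v^3),\qquad uv(u^4-v^4),\qquad uv(u^{10}+11u^5v^5-v^{10}).$$
Let $f_2$ be its Hessian and $f_1$ the Jacobian of $f_2$ and $f_3$, both made primitive over $\mathbb Z$. Classically $\sum\beta_if_i^{e_i}=0$ with $\beta_i\in\mathbb Z[1/6n]^\times$; see [Beu, Edw]. Over $k$, the map
$$\pi=[\beta_1f_1^2:\beta_2f_2^3:\beta_3f_3^n]\colon\mathbb P^1\to\{a_1+a_2+a_3=0\}\subset\mathbb P^2$$
is the quotient by an étale subgroup $G\subset\mathrm{PGL}_2$, which is geometrically $A_4$, $S_4$ or $A_5$.

Let $\tilde G$ be the preimage of $G$ in $\mathrm{SL}_2$. It has 7, 8 or 9 conjugacy classes, and $H_2(\tilde G,\mathbb Z)=0$. Its normal subgroups form a chain, consisting of $1$ and the preimages of the normal subgroups of $G$.

If $f_i$ vanishes on a line $L\subset\bar k^2$, the stabilizer of $L$ in $\tilde G$ is cyclic of order $2e_i$ and acts faithfully on $L$. Let $\gamma_L\colon\mathbb I\to\tilde G$ be the homomorphism acting on $L$ by $\chi_{2e_i}$. Its type $\gamma_i$ depends only on $i$ and is fixed by Frobenius. These stabilizers cover $\tilde G$, so every type of $\tilde G$ is a power of some $\gamma_i$ and is fixed by Frobenius. Moreover,
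$$\chi_2\gamma_1=\gamma_1,\qquad\chi_2\gamma_2\ne\gamma_2,\qquad\chi_2\gamma_3\ne\gamma_3.\tag{2.3}$$
The equality holds because an element of order 4 lies in a quaternion subgroup. The inequalities follow by comparing traces. Below, a bar denotes the image in $G$.

**Lemma 2.4.** *Let $\bar\rho$ be a $G$-valued cocycle over $K$. Let $y\in\mathbb P^1(K^{\rm sep})$ satisfy $\bar\rho(\sigma)\sigma(y)=y$ for all $\sigma$, and suppose $\pi(y)=[a_1:a_2:a_3]$ with $a_i\in k[t]$ nonzero and coprime.*

*If $P\nmid a_1a_2a_3$, then $\bar\rho$ is trivial on inertia at $P$. If $P\mid a_i$, then $y$ reduces to a zero $L$ of $f_i$, and $\bar\rho$ restricts on inertia to $\bar\gamma_L^{\,v_P(a_i)}$.*

*Proof.* The map $\pi$ commutes with reduction, and the image of inertia fixes the reduction of $y$. In the first case this point has trivial stabilizer.

In the second case, choose a coordinate $\zeta$ on $\mathbb P^1_{\bar k}$ which vanishes at $L$ and has its pole at the other fixed point of the stabilizer. Then $e_iv_P(\zeta(y))=v_P(a_i)$, and $\bar\gamma_L$ multiplies $\zeta$ by $\chi_{e_i}^{-1}$. Inertia multiplies $\zeta(y)$ by $e_i$-th roots of unity, so by its valuation it acts through $\chi_{e_i}^{v_P(a_i)}$. Since $\bar\rho$ undoes this action, the claim follows. ∎

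**Definition 2.5.** A $\tilde G$-torsor over $K$ is *adapted* to $(A,B,C)$ if it has types $\gamma_1,\gamma_2,\gamma_3$ at the roots of $A_1,B_1,C_1$ respectively, and is unramified at all primes $P\nmid ABC$. Nothing is required at $\infty$ or at primes dividing $M$.

**Proposition 2.6.** *Suppose $A_1,B_1,C_1$ are nonconstant.*

1. *If (1.1) is soluble, an adapted torsor exists.*
2. *An adapted torsor is geometrically connected. Its twists by $K(\sqrt{A'})$, for monic $A'\mid A_1$, are adapted and have distinct geometric classes. If $M=1$, these are all the geometric classes of adapted torsors above its geometric $G$-class.*
3. *If $M=1$ and an adapted torsor exists, then the equation with coefficients $(u_1A,u_2B,u_3C)$ is soluble for some $u_i\in k^\times$. If $n=5$, we may take every $u_i=1$.*

*Proof.* (1) A preimage of $[Ax^2:By^3:Cz^n]$ under $\pi$ defines a cocycle $\bar\rho$ as in Lemma 2.4. By that lemma and the start of §2.2, it has the required types modulo $\pm1$.

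The twist of $\mathbb P^1$ by $\bar\rho$ has a $K$-point, so $\bar\rho$ is trivial in $H^1(K,\mathrm{PGL}_2)$. Hence its obstruction in $H^2(K,\mu_2)$ vanishes, and it lifts to $\tilde G$. The lift has the wrong type at finitely many $P\nmid M$, each time by the factor $\chi_2$. Twisting by the square root of the product of these primes corrects this.

(2) The geometric monodromy group meets all three classes $\gamma_i$. Its image in $G$ therefore has order divisible by $6$, $12$ or $30$ respectively, and contains an odd permutation when $n=4$. So this image is $G$. The group also contains an element of order 4, whose square is $-1$, so it is $\tilde G$.

The twists are adapted by (2.3). A geometric isomorphism between two twists is conjugation by an element centralizing $G$, hence by $\pm1$. So the twists are geometrically distinct.

Finally, two adapted torsors with the same geometric $G$-class have isomorphic $G$-torsors over $K$, so they differ by a quadratic character. If $M=1$, then (2.3) shows that the only finite primes at which this character can ramify are those dividing $A$.

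(3) Let $\rho$ be a cocycle for the torsor. By Hilbert's Theorem 90, the twist $Y$ of $\mathbb P^1$ by $\rho$ is isomorphic to $\mathbb P^1_K$.

Let $P\mid ABC$, so that $\rho$ restricts on inertia to some $\gamma_L$. The decomposition group acts semilinearly on $\bar k^2$ by $\rho(\sigma)\sigma$. It preserves $L$, because $\chi_{2e_i}$ is Galois equivariant and $L$ is its unique eigenline. Thus $L\in Y(K_P)$.

By weak approximation, choose $y\in Y(K)$ which reduces to the corresponding $L$ at each $P\mid ABC$ and is not a ramification point of $\pi$. Lemma 2.4 determines every $v_P(a_i)$ modulo $e_i$, and gives
$$(a_1,a_2,a_3)=(u_1Ax_1^2,\ u_2Bx_2^3,\ u_3Cx_3^n)$$
with $u_i\in k^\times$ and $x_i$ nonzero and coprime. If $n=5$, multiplying by $u_1^{-15}u_2^{-10}u_3^{-6}$ turns the three constants into a square, a cube and a fifth power. ∎

### 2.4. Mean values

**Lemma 2.7.** *Let $d/2\le a,b,c\le d$. Summing over monic $A,B,C$ of degrees $a,b,c$ with $ABC$ squarefree, we have, as $d\to\infty$,*
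$$\sum\frac1{w(A,B)}\asymp q^{a+b+c}\delta^{\rm loc}(T),\qquad\sum\frac1{2^{\omega(A)}+w(A,B)}\asymp q^{a+b+c}\delta(T).$$

*Proof.* For $|z_1|,|z_2|\le1$, the series $\prod_P(1+z_1u_1^{\deg P}+z_2u_2^{\deg P}+u_3^{\deg P})$ equals
$$(1-qu_1)^{-z_1}(1-qu_2)^{-z_2}(1-qu_3)^{-1}$$
times a function holomorphic for $|u_i|<q^{-1/2}$. Expanding the binomial series gives, uniformly,
$$\sum z_1^{\omega(A)}z_2^{\omega(B)}=q^{a+b+c}a^{z_1-1}b^{z_2-1}\big(\lambda(z_1,z_2)+O(1/d)\big),\tag{2.8}$$
where
$$\lambda(z_1,z_2)=\frac1{\Gamma(z_1)\Gamma(z_2)}\prod_P\Big(1+\frac{z_1+z_2+1}{|P|}\Big)\Big(1-\frac1{|P|}\Big)^{z_1+z_2+1}.$$
This settles everything except the following two cases.

Suppose $n=3$ and $q\equiv2\pmod3$. Give a prime dividing $A$ the weight $z_+>0$ or $z_->0$ according as its degree is even or odd. The singular factor in $u_1$ becomes
$$(1-qu_1)^{-(z_++z_-)/2}(1+qu_1)^{-(z_+-z_-)/2},$$
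so the mean value is $\asymp d^{(z_++z_-)/2-1}$. Hence $1/w$ has mean $\asymp d^{-1/3}$, while $2^{-\omega(A)}$ and $w4^{-\omega(A)}$ both have mean $\asymp d^{-1/2}$. The second estimate now follows from Cauchy–Schwarz, since
$$\frac{\big(\sum2^{-\omega(A)}\big)^2}{\sum\big(2^{-\omega(A)}+w4^{-\omega(A)}\big)}\le\sum\frac1{2^{\omega(A)}+w}\le\sum2^{-\omega(A)}.$$

For the second sum with $n=4$, put $r=2^{-1/2}$ and let $\mathcal P_r$ be the Poisson kernel. The summand is comparable to
$$2^{-\max(\omega(A),\omega(B))}=\frac1{2\pi}\int_{-\pi}^{\pi}\mathcal P_r(\theta)\,(re^{i\theta})^{\omega(A)}(re^{-i\theta})^{\omega(B)}\,d\theta.$$
By (2.8), the sum of these terms is
$$q^{a+b+c}\int_{-\pi}^{\pi}d^{\sqrt2\cos\theta-2}\big(\mu(\theta)+O(1/d)\big)\,d\theta,$$
where $\mu$ is uniformly Lipschitz and $\mu(0)\asymp1$. By Laplace's method, the integral is $\asymp d^{\sqrt2-2}(\log d)^{-1/2}$. ∎

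## 3. Counting torsors

Let $\Gamma$ be as in §2.3, and fix a Frobenius-fixed type $\gamma$ whose conjugacy class $\mathfrak c$ generates $\Gamma$. A *marking* $\mathbf D$ of degree $r$ is a monic squarefree $D$ of degree $r$, together with a Frobenius-equivariant assignment of types to its roots.

For $C\in\mathcal C_s(D)$, let $R_\Gamma(\mathbf D,C)$ be the number of Frobenius-fixed connected geometric classes of torsors which have the marked types on $D$, have type $\gamma$ on $C$, and are unramified elsewhere on $\mathbb A^1$.

**Proposition 3.1.** *There are $\Lambda,\eta>0$, depending only on $|\Gamma|$, with the following property. For $s\ge\Lambda$ and $r\le6s$, there are integers $0\le\kappa(\mathbf D,s)\le\Lambda$ such that*
$$\sum_{\deg\mathbf D=r}\ \Big|\sum_{C\in\mathcal C_s(D)}\big(R_\Gamma(\mathbf D,C)-\kappa(\mathbf D,s)\big)\Big|\le\Lambda^sq^{r+s-\eta s}.$$
*If $\Gamma=\tilde G$, then $\kappa\ge1$, and $\kappa=9$ when $n=5$.*

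### 3.1. Topological input

The braid group acts on tuples of group elements through the moves
$$(g,h)\mapsto(ghg^{-1},g),\qquad(g,h)\mapsto(h,h^{-1}gh).$$
More generally it acts on tuples from a *rack*, for example a disjoint union of conjugacy classes with repetitions allowed.

Let $\mathfrak r$ be a finite rack, and let $\mathfrak r_1,\dots,\mathfrak r_\nu$ be its orbits on itself. The generating tuples with $n_j$ entries in $\mathfrak r_j$ define a finite cover $\mathrm{CHur}^{\mathfrak r}_{n_1,\dots,n_\nu}$ of the coloured configuration space of $\mathbb C$. Write $\mathfrak r/\mathfrak r_1$ for the rack of orbits under the action of $\mathfrak r_1$.

**Theorem 3.2** (Landesman–Levy [LL, Theorem 1.4.6]). *There are $I,J$, depending only on $|\mathfrak r_1|$ and the maximal order of an element of $\mathfrak r_1$ acting on $\mathfrak r$, with the following property. If $n_1>Ii+J$, the map from any component of $\mathrm{CHur}^{\mathfrak r}_{n_1,\dots,n_\nu}$ to the component below it in $\mathrm{CHur}^{\mathfrak r/\mathfrak r_1}_{n_1,\dots,n_\nu}$ is an isomorphism on $H_i(-,\mathbb Q)$.*

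Let $\hat\Gamma$ be the group with generators $[g]$ of degree one, for $g\in\mathfrak c$, and relations $[g][h][g]^{-1}=[ghg^{-1}]$.

**Theorem 3.3** (Conway–Parker, Fried–Völklein, Ellenberg–Venkatesh–Westerland; see [Woo]). *The extension $\hat\Gamma\to\Gamma$ is central. The map $\hat\Gamma\to\Gamma\times_{\Gamma^{\rm ab}}\mathbb Z$ is onto, with kernel a quotient of $H_2(\Gamma,\mathbb Z)$. For large $s$, taking products is a bijection from braid orbits of generating tuples in $\mathfrak c^s$ to elements of $\hat\Gamma$ of degree $s$.*

We need a version with fixed punctures. Above each conjugacy class of $\Gamma$ choose a class of $\hat\Gamma$, taking $\{[g]\}$ above $\mathfrak c$. Consider tuples $(h_1,\dots,h_r,g_1,\dots,g_s)$ which generate $\Gamma$, with each $h_i$ in a prescribed class and each $g_j\in\mathfrak c$.

The *invariant* of such a tuple is the set of conjugates of all products
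$$\hat h_1\cdots\hat h_r[g_1]\cdots[g_s],$$
where $\hat h_i$ runs over the lifts of $h_i$ in the chosen class. It is preserved by braid moves and by conjugation.

**Lemma 3.4.** *Let $s$ be large in terms of $|\Gamma|$, and let $r$ be arbitrary. Two tuples with the same invariant are related by conjugation and a braid that holds the first $r$ points fixed.*

*Proof.* After conjugating, lift the two tuples to $\hat\Gamma$ so that their products agree.

Let $e$ be the order of the elements of $\mathfrak c$. A *block* of $e$ equal entries $[g]$ has central product, so it can slide past a neighbour without changing anything. If it passes on the other side and then slides back, it is conjugated by that neighbour and nothing else changes.

If $s>e|\mathfrak c|^2$, some $[g]$ occurs more than $e|\mathfrak c|$ times among the last $s$ entries. Gather these copies into $|\mathfrak c|$ blocks and a spare entry. The entries outside the blocks still generate $\Gamma$, so we can conjugate each block at will. We can therefore arrange to have a block for every element of $\mathfrak c$, without altering the $\hat h_i$.

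Now slide a block for a chosen $g$ to the left of $\hat h_i$. Move its last point past $\hat h_i$ by the move which replaces $\hat h_i$ with $[g]\hat h_i[g]^{-1}$. Return all its points to the right of $\hat h_r$ by the other move, which leaves each $\hat h_j$ unchanged.

By repeating these two procedures, we make the $\hat h_i$ agree in the two tuples, with the last $s$ entries of each generating $\Gamma$. These entries then have the same product, and Theorem 3.3 applies. ∎

### 3.2. Proof of Proposition 3.1

*Step 1: components.* Let $\mathcal D$ be the $k$-variety of markings of degree $r$, and $X\to\mathcal D$ the variety of pairs $(\mathbf D,C)$. The connected geometric classes with the given types form a finite étale cover $\mathcal H\to X$ [SGA1, XIII, §2]. The number of $k$-points in its fibre over $(\mathbf D,C)$ is $R_\Gamma(\mathbf D,C)$.

Over $\bar k$, the components of $\mathcal D$ and $X$ are coloured configuration spaces. The cover $\mathcal H$, and the pullbacks and fibre products used below, lift to finite étale covers of such spaces over the Witt vectors of $\bar k$. Ordered configuration space has a relative normal crossings compactification. So the components and Betti numbers of these covers may be computed over $\mathbb C$; see [EVW, Proposition 7.7].

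Let $\mathcal D_0$ be a geometric component of $\mathcal D$ defined over $k$, and let $X_0$ be its preimage in $X$. By Lemma 3.4 and Theorem 3.3, at most $|\Gamma|\,|H_2(\Gamma,\mathbb Z)|$ geometric components of $\mathcal H$ lie over $X_0$. For $\mathbf D\in\mathcal D_0(k)$, let $\kappa(\mathbf D,s)$ be the number of these that are defined over $k$. The others have no $k$-points.

If $\Gamma=\tilde G$, then $H_2=0$. The components then correspond bijectively to the types at $\infty$ with a prescribed image in $\tilde G^{\rm ab}$. Every type is fixed by Frobenius, which gives the assertions about $\kappa$.

*Step 2: the variance.* Fix a geometric component $Z$ over $X_0$ which is defined over $k$. For $0\le j\le s$, let $W_j$ parametrize tuples $(\mathbf D,E,C',C'')$ with $\mathbf D\in\mathcal D_0$, where $E,C',C''$ are monic of degrees $j,s-j,s-j$ and $DEC'C''$ is squarefree.

Pull $Z$ back to $W_j$ through $C=EC'$ and through $C=EC''$. Call the results $Z_1$ and $Z_2$, and put $Z_{12}=Z_1\times_{W_j}Z_2$. Sorting pairs of polynomials by their greatest common divisor $E$ gives
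$$\sum_{\mathbf D\in\mathcal D_0(k)}\big(\#Z_{\mathbf D}(k)-\#\mathcal C_s(D)\big)^2=\sum_{j=0}^s\big(\#Z_{12}(k)-\#Z_1(k)-\#Z_2(k)+\#W_j(k)\big).\tag{3.5}$$

Each variety on the right is a finite étale cover, of degree at most $\Lambda^s$, of the unordered configuration space of $r+2s-j$ points. So the terms with $j>s/2$ contribute at most $\Lambda^sq^{r+3s/2}$.

*Step 3: the terms with $j\le s/2$.* The invariant is constant on $Z$. By Lemma 3.4, with the roots of $DE$ as fixed punctures, the geometric fibres of $Z_1$ and $Z_2$ over $(\mathbf D,E)$ are controlled by a single connected cover of the space of cofactors $C/E$. More precisely, the fibre of $Z_{12}$ over $(\mathbf D,E)$ is a dense open subset of the square of that smooth connected cover. Thus $Z_{12}$ is geometrically connected.

Its points are $\Gamma^2$-torsors with branch classes $\mathfrak c\times1$ on $C'$, $1\times\mathfrak c$ on $C''$, $\mathfrak c\times\mathfrak c$ on $E$, and classes $\mathfrak c'\times\mathfrak c'$ on $D$. The monodromy group surjects onto both factors and meets $\mathfrak c\times1$, so it is $\Gamma^2$. Let $\mathfrak r$ be the disjoint union of the classes that occur, one for each colour. Then some component $Z^*$ of $\mathrm{CHur}^{\mathfrak r}$ is a finite cover of $Z_{12}(\mathbb C)$.

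Apply Theorem 3.2 first to $\mathfrak c\times1$, and then to the image of $1\times\mathfrak c$ in the quotient rack. Both have multiplicity at least $s/2$. The final quotient has one element of each colour, so its Hurwitz space is $W_j(\mathbb C)$. Hence $Z^*\to W_j(\mathbb C)$ is an isomorphism on rational homology in degrees below $4\eta s$, for a suitable $\eta\le1/4$. By transfer, the same holds for the intermediate covers $Z_{12},Z_1,Z_2$.

The configuration space of $v$ points has the homotopy type of a complex with $2^{v-1}$ cells. So all these covers have total Betti number at most $\Lambda^s$. Poincaré duality, the trace formula and Deligne's bound now show that each of $\#Z_{12}(k)$, $\#Z_1(k)$, $\#Z_2(k)$ differs from $\#W_j(k)$ by at most $\Lambda^sq^{r+2s-2\eta s}$.

The sum (3.5) therefore satisfies a bound of the same shape. Apply Cauchy–Schwarz, using $\#\mathcal D(k)\le|\Gamma|^rq^r$. Summing over the boundedly many $Z$ and the at most $(r+1)^{|\Gamma|}$ components $\mathcal D_0$ proves the proposition. ∎

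## 4. Moments

For $(A,B,C)\in\mathcal S_d$, let $F$ be the number of geometric $G$-classes of adapted torsors. By Proposition 2.6(2), there are exactly $2^{\omega(A)}F$ geometric classes of adapted $\tilde G$-torsors.

Each of the $F$ classes has a unique model over $K$. The induced $G^{\rm ab}$-torsors are all geometrically isomorphic, because $\mathbb A^1_{\bar k}$ has no nontrivial tame étale covers. They therefore fall into at most $\#H^1(k,G^{\rm ab})\le3$ classes over $K$.

Let $F^*$ count ordered pairs of distinct $G$-classes whose $G^{\rm ab}$-torsors are isomorphic over $K$. Then $F^2\le3(F+F^*)$, and $F^*=F(F-1)$ when $n=5$.

Let $Q$ be $G^{\rm ab}$ or, when $n=4$, possibly the quotient $S_3$. Put $\Gamma_Q=\tilde G\times_Q\tilde G$. In each case $H=\ker(\tilde G\to Q)$ satisfies $[H,\tilde G]=H$. The class of $\gamma_3$ generates $\tilde G$, so the class of the diagonal type $(\gamma_3,\gamma_3)$ generates $\Gamma_Q$. We use this type to define $R_{\Gamma_Q}$.

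**Lemma 4.1.** *For each $Q$ there is a set $\mathcal M_Q(A,B)$ of at most $w(A,B)$ markings of $AB$, disjoint for different $(A,B)$, such that*
$$4^{\omega(A)}F^*\le\sum_Q\sum_{\mathbf D\in\mathcal M_Q(A,B)}R_{\Gamma_Q}(\mathbf D,C).$$

*Proof.* The left side counts pairs of geometric classes of adapted torsors lying above pairs counted by $F^*$. Take one such pair. Since the normal subgroups of $\tilde G$ form a chain, Goursat's lemma shows that its geometric monodromy group is the preimage of the graph of an automorphism $\alpha$ of some $\tilde G/H$. Here $H\subset[\tilde G,\tilde G]$, and $\alpha$ preserves the class of $\gamma_3$.

An automorphism of $G$ preserving $\bar\gamma_3$ is inner. Indeed, the outer automorphisms of $A_4$ and $A_5$ interchange the two classes of order $n$, and $S_4$ has none. So $H\subset\{\pm1\}$ would make the two $G$-classes equal, which is excluded.

It follows that $\tilde G/H$ is one of the groups $Q$. The two $Q$-torsors are isomorphic over $K$. For $G^{\rm ab}$ this holds by definition, and for $S_3$ it holds because $\alpha$ is inner and the centre is trivial. The pair therefore comes from a geometrically connected $\Gamma_Q$-torsor over $K$, and is recovered from it by projection.

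It remains to count the types of $\Gamma_Q$ with both projections equal to $\gamma_i$. Let $g$ represent $\gamma_i$, and let $S$ be its image in $Q$. Each such type is represented by $(g,hgh^{-1})$, where the image of $h$ lies in the centralizer $C_Q(S)$. The type depends only on the class of $h$ in $C_Q(S)/S$. This quotient is trivial except in two cases.

- If $n=4$, $Q=G^{\rm ab}$ and $i=2$, it has order 2. This gives at most $2^{\omega(B)}$ markings.
- If $n=3$ and $i=1$, it is $Q$. This group permutes the three cyclic subgroups of order 4 in $\tilde G$ simply transitively, so the types correspond equivariantly to elements of $Q$. The type $\gamma_3$ gives an isomorphism $\mu_3\cong Q$. So there are $\#\mu_3(k[t]/P)$ equivariant choices at each $P\mid A$.

In particular, the type along $C$ is always the diagonal one. ∎

**Proposition 4.2.** *Let $q$ be large and $0\le\theta(A,B)\le1$. Up to negligible errors,*
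$$\sum_{\mathcal S_d}\theta F=\sum_{\mathcal S_d}\theta\,\kappa\,2^{-\omega(A)},\qquad\sum_{\mathcal S_d}\theta F^*\ll\sum_{\mathcal S_d}\theta\,w(A,B)\,4^{-\omega(A)},$$
*where $1\le\kappa\le\Lambda$, and $\kappa=9$ if $n=5$.*

*Proof.* Apply Proposition 3.1 with $r=2d$ and $s=d$. For the first estimate take $\Gamma=\tilde G$ and $\gamma=\gamma_3$, and mark $A,B$ by $\gamma_1,\gamma_2$. For the second take $\Gamma=\Gamma_Q$ and use Lemma 4.1. The weights depend only on the marking and are at most one, so the total error is $O(\Lambda^dq^{3d-\eta d})$. ∎

## 5. Proofs of main theorems

### 5.1. Proof of Theorem 1.2

*Lower bounds.* Lemmas 2.2 and 2.7, applied to $\mathcal S_d$, give the lower bound for $N^{\rm loc}$.

For $N$, put
$$\theta=\frac{2^{\omega(A)}}{2^{\omega(A)}+w},\qquad\Sigma=\sum_{\mathcal S_d}\frac1{2^{\omega(A)}+w}\asymp T^3\delta(T).$$
Proposition 4.2 gives $\sum\theta F\gg\Sigma$. Up to a negligible error, it also gives
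$$\sum\theta^2F^2\ll\sum\theta^2\big(2^{-\omega(A)}+w4^{-\omega(A)}\big)=\Sigma.$$
By Cauchy–Schwarz, $F>0$ for $\gg\Sigma$ triples. By Proposition 2.6(3), these yield distinct soluble points of height $T$.

*Upper bounds.* It suffices to count typical triples. Fix $(A_0,B_0,C_0)$ and the degrees $a,b,c$ of $A_1,B_1,C_1$. By Lemmas 2.2 and 2.7, the number of everywhere locally soluble triples is
$$\ll q^{a+b+c}\delta^{\rm loc}(T)+\Lambda^dq^{a+b+c/2}.$$
Summing over the degrees and using (2.1) gives the upper bound for $N^{\rm loc}$.

Now fix $A_1,B_1$ as well. By Proposition 2.6(1) and (2), a soluble triple satisfies
$$\sum_{\mathbf D}R_{\tilde G}(\mathbf D,C_1)\ge2^{\omega(A_1)}.$$
Here $\mathbf D$ runs over the at most $9^{\omega(M)}$ markings of $A_1B_1\operatorname{rad}(M)$ with types $\gamma_1,\gamma_2$ on $A_1,B_1$.

Proposition 3.1 and Lemma 2.2 thus give two bounds for the number of soluble $C_1$. The smaller of their main terms is
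$$\ll\frac{9^{\omega(M)}\,\#\mathcal C_c(A_1B_1)}{2^{\omega(A_1)}+w(A_1,B_1)}.$$
By Lemma 2.7 and (2.1), these terms sum to $O(T^3\delta(T))$.

It remains to sum the errors from Proposition 3.1. Since $M$ is squarefull, $\deg\mathbf D+c\le3d-\frac12\deg M$. Also $c\ge d/2$. So each $(A_0,B_0,C_0)$ contributes $O(\Lambda^dq^{3d-\eta d}|M|^{-1/2})$. By (2.1) with $\theta$ close enough to $1/2$, the total is negligible. ∎

### 5.2. Proof of Theorem 1.3

By Proposition 2.6, a triple in $\mathcal S_d$ is soluble exactly when $F>0$. Since $F-F^*\le\mathbf 1_{F>0}\le F$, Proposition 4.2 shows that the number of soluble triples is
$$9\sum_{\mathcal S_d}2^{-\omega(A)}+O\Big(\sum_{\mathcal S_d}4^{-\omega(A)}\Big).$$
Now apply (2.8) with $(z_1,z_2)=(\frac12,1)$ and $(\frac14,1)$. ∎

### 5.3. Proof of Theorem 1.4

Every triple in $\mathcal S_d$ is everywhere locally soluble, by the binomial argument in Lemma 2.2. So $N^{\rm loc}\asymp T^3$.

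By Theorem 1.2 we may assume that the signature is not a permutation of $(2,3,5)$. Then $1/\ell+1/m+1/n\le41/42$. We combine the Mason–Stothers argument with a dimension count, and now allow $\Lambda$ to depend on the signature.

By (2.1), it suffices to count typical triples with $\deg M\le d/50$. These have $O(q^{d/50})$ choices of $(A_0,B_0,C_0)$.

Given a primitive solution, write $-Ax^\ell/(Cz^n)=\psi^{p^j}$ with $\psi\in K$ separable of degree $h\ge1$. Write $\psi=-a/c$, where $a,b,c$ are coprime binary forms of degree $h$ with $a+b+c=0$. Given $M$, the function $\psi$ determines $A_1$: it is the product of the primes $P\nmid M$ with $\ell\nmid v_P(a)$. Likewise $\psi$ determines $B_1$ and $C_1$.

Factor $a=a_\ell^\ell\prod_{i<\ell}a_i^i$ with $\prod_{i<\ell}a_i$ squarefree, and factor $b,c$ similarly. Let $s$ be the sum of the degrees of all the forms $a_i,b_i,c_i$. Then $s\le3h$ and $s\le3d+1+\frac{41}{42}h$, so
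$$s-h\le\tfrac{84}{85}(3d+1).$$

We claim that the coprime triples $(a,b,c)$ of degree $h$ with sum zero, with $a/c$ separable and with at most $s$ distinct roots, form a set of dimension at most $s-h+2$.

Fix the multiplicities, and parametrize by the roots and three scalars. Suppose there are $s_0$ roots, of which $s_1$ have multiplicity divisible by $p$. Let $\Delta$ vanish at a root of multiplicity $e$ to order $e$ if $p\mid e$, and to order $e-1$ otherwise. Riemann–Hurwitz gives
$$\deg\Delta=3h-s_0+s_1\le2h-2.$$
On tangent vectors, the map to $\dot ac-a\dot c$ has kernel of dimension at most $s_1+1$. Its image consists of multiples of $\Delta$ of degree $2h$, so it has dimension at most $s_0-s_1-h+1$. This proves the claim. The same inequality gives $s\ge h+2$, and hence $h\le126d$.

For fixed degrees of the $a_i,b_i,c_i$, the identity $a+b+c=0$ consists of $h+1$ equations of bounded degree in their coefficients. By the claim, the open locus where $a,b,c$ are coprime and $a/c$ is separable has dimension at most $s-h+O(1)$. By Bézout's inequality it has $O(\Lambda^dq^{s-h})$ points over $k$.

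There are polynomially many choices of degrees. So the number of soluble triples under consideration is
$$\ll\Lambda^dq^{3d-3d/85+d/50},$$
which is negligible for large $q$. ∎

### 5.4. Equations over $\mathbb Z$

For $n=5$, the group $\tilde G$ is finite étale over $\mathbb Z[1/30]$, and its types make sense at primes greater than 5. Let $S\supset\{2,3,5\}$ be a finite set of primes.

Let $\mathcal N_S(T)$ count the classes in $H^1(\mathbb Q,\tilde G)$ for which every ramified prime outside $S$ has type $\gamma_1$, $\gamma_2$ or $\gamma_3$, and the product of these primes of each type lies in $(1,T]$. Malle's heuristic with several invariants (compare [Gun]) predicts $\mathcal N_S(T)\ll_ST^3$. This bound is not known.

**Proposition 5.1.** *If $\mathcal N_S(T)\ll_ST^3$ for every $S$, then 0% of the equations $Ax^2+By^3+Cz^5=0$ over $\mathbb Z$, ordered by height, have a primitive solution.*

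*Proof.* The triples for which $P^2\mid ABC$ for some prime $P\notin S$ have upper density tending to zero as $S$ grows. For the other triples, let $A_1,B_1,C_1$ be the positive parts prime to $S$. We may assume that each exceeds 1.

The proofs of Lemma 2.4 and Proposition 2.6(1) apply at primes outside $S$. So a solution gives a torsor counted by $\mathcal N_S(T)$. Its $2^{\omega(A_1)}$ quadratic twists are distinct, by the proof of Proposition 2.6(2) applied over a field unramified outside $30$ that splits $\tilde G$.

Fix the signs and $S$-parts of $A,B,C$. The torsor then determines the triple, so $\sum2^{\omega(A_1)}\ll_ST^3$, the sum being over soluble triples. Since $\omega(A_1)$ tends to infinity outside a set of density zero, there are $o(T^3)$ such triples. Finitely many $S$-parts account for all but an arbitrarily small proportion of triples, and the result follows. ∎

## References

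[BT] M. Barcau and G. C. Turcas, *Quadratic fields and new points on curves*, arXiv:2612.34903.

[Beu] F. Beukers, *The Diophantine equation $Ax^p+By^q=Cz^r$*, Duke Math. J. 91 (1998).

[Dah] S. R. Dahmen, *On the Diophantine equation $ax^2+by^3=cz^5$*, AMS abstract 1041-11-217 (2008).

[DG] H. Darmon and A. Granville, *On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$*, Bull. London Math. Soc. 27 (1995).

[DNTW] A. Deopurkar, R. Newton, V. Thatte and R. Winter, *The Hasse norm principle for $A_4$-quartic extensions of global function fields*, arXiv:2609.02444.

[DRKKRSW] J. Duque-Rosero, C. Keyes, A. Kobin, M. Roy, S. Sankar and Y. Wang, *The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations*, arXiv:2509.13248.

[Edw] J. Edwards, *A complete solution to $X^2+Y^3+Z^5=0$*, J. Reine Angew. Math. 571 (2004).

[ES] J. Ellenberg and M. Shusterman, *Averages of arithmetic functions over conductors of function fields*, arXiv:2601.01242.

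[EVW] J. Ellenberg, A. Venkatesh and C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields*, Ann. of Math. 183 (2016).

[Gun] F. Gundlach, *Malle's conjecture with multiple invariants*, preprint (2022).

[KK] C. Keyes and A. Kobin, *On $p$-adic solubility of $Ax^\ell+By^m+Cz^n=0$*, arXiv:2608.18525.

[LL] A. Landesman and I. Levy, *The stable homology of Hurwitz modules and applications*, arXiv:2510.02068.

[SGA1] A. Grothendieck and M. Raynaud, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224 (1971).

[Woo] M. M. Wood, *An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland*, Res. Math. Sci. 8 (2021).
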